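\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\capa}{\operatorname{cap}}

\title{The Convergence of the Perturbation Expansion for Einstein-Dirac-Maxwell Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expansion in the rest mass $m$ of the ground state of two fermions coupled to gravity and electromagnetism. For every $(e/m)^2<1$, the expansion is shown to have a positive and finite radius of convergence, comparable to $(1-e^2/m^2)^{-1/4}$. A constant multiple of this quantity bounds $m$ for all ground states. The series for the binding energy alone has finite radius for all nearly critical charges, and for every subcritical charge outside a set of Hausdorff dimension zero.
\end{abstract}

\section{Introduction}

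Gravity can bind fields which would otherwise disperse. A well-known instance is the family of Einstein-Yang/Mills solitons of Bartnik and McKinnon \cite{BM}. Finster, Smoller and Yau \cite{FSY1,FSY2} found numerically that two Dirac particles of mass $m$ and charge $e$ also form solitons, governed by the Einstein-Dirac-Maxwell (EDM) equations. For fixed $(e/m)^2<1$, their plots of the binding energy $m-\omega$ against $m$ are bounded spirals. In \cite{FSY3} they identify the perturbation expansion with the Taylor expansion in $m$. They conclude from the plots that it cannot converge absolutely for strong coupling, although the interaction remains finite. This conclusion rests on numerics, and it leaves open whether the expansion converges for any $m>0$.

The rigorous results known to us concern the vicinity of the Newtonian limit. Stuart \cite{St} and Rota Nodari \cite{RN1} constructed solutions for $e=0$, and Rota Nodari \cite{RN2} did so for $(e/m)^2<1$ and small $m-\omega$. These papers give continuous or $C^1$ curves of solutions. Chen, Guo and Zeng \cite{CGZ} obtained asymptotic expansions for the Dirac-Coulomb system in flat space. The recent study \cite{HA} of the EDM solutions at strong coupling is numerical.

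Here we prove convergence for weak coupling, divergence for strong coupling, and the boundedness of the spectrum, with the sharp order of dependence on the charge. As in \cite{FSY3}, all fields are classical. We use Planck units and set
\[ \kappa=(e/m)^2,\qquad \ep=1-\kappa\in(0,1],\qquad g=4\ep m^4 . \]
Ground states, and the norm in which solutions are expanded, are defined in Section~2.

\begin{theorem}
There are positive constants $g_0,C,\ep_0$, independent of $\ep$, with the following properties.
\begin{enumerate}
\item[(a)] For $0<g<g_0$ there is a ground state given by an absolutely convergent power series in $g$. Its binding energy is
\begin{equation}\label{series}
m-\omega=4\ep^2m^5\sum_{k=0}^\infty P_k(\ep)\,g^k ,
\end{equation}
where $P_k$ is a polynomial of degree at most $k$.
\item[(b)] Every ground state satisfies $g\le C$. For every $\ep$, the radius of convergence of the series for the solution lies between $g_0$ and $C$.
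\item[(c)] The radius of convergence $R(\ep)$ of the scalar series in \eqref{series} is at most $C$ if $\ep\le\ep_0$. For each $t>0$, the set $\{\ep\in(0,1]:R(\ep)>t\}$ has Lebesgue measure at most $C/t$. The set where $R(\ep)=\infty$ has logarithmic capacity zero, and hence Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

Thus the supremum of the masses of ground states and the radius of convergence in $m$ are both comparable to $\ep^{-1/4}$. The analogous growth of the maximal mass of charged boson stars was observed numerically in \cite{JB}.

The idea of obtaining convergent post-Newtonian series from analytic dependence on a parameter is discussed in \cite{BS}. We also use the continuation of analytic solution curves due to Dancer \cite{Da,BT}, and a potential-theoretic argument of the kind applied by P\'erez-Marco \cite{PM} to normal forms. The main new ingredients are a form of the EDM equations which stays regular at the critical charge, and two global a priori estimates.

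\section{The Equations}

The metric is $T^{-2}dt^2-A^{-1}dr^2-r^2d\Omega^2$, the electric potential is $\phi$, and the spinors are described by real functions $\alpha,\beta$. With $\varpi=\omega-e\phi$, the equations of \cite{FSY2} are
\begin{align}
\sqrt A\,\partial_r\alpha&=\frac\alpha r-(\varpi T+m)\beta,\qquad
\sqrt A\,\partial_r\beta=(\varpi T-m)\alpha-\frac\beta r,\label{E1}\\
r\,\partial_rA&=1-A-16\pi\varpi T^2(\alpha^2+\beta^2)-r^2AT^2(\partial_r\phi)^2,\label{E2}\\
2rA\frac{\partial_rT}{T}&=A-1-16\pi\varpi T^2(\alpha^2+\beta^2)+\frac{32\pi}{r}T\alpha\beta\notag\\
&\qquad+16\pi mT(\alpha^2-\beta^2)+r^2AT^2(\partial_r\phi)^2,\label{E3}\\
r^2\sqrt A\,T\,\partial_r\phi&=-8\pi e\int_0^r(\alpha^2+\beta^2)\frac{T}{\sqrt A}\,dr .\label{E4}
\end{align}
A \emph{ground state} is a solution which is regular at the origin, has finite ADM mass, and satisfies $A,T>0$, $T(\infty)=1$, $\phi(\infty)=0$, $0<\omega<m$, and
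\[ \alpha,\beta>0\ \text{ for } r>0,\qquad 4\pi\int_0^\infty(\alpha^2+\beta^2)\frac{T}{\sqrt A}\,dr=1 . \]

Take $mr$ as the new radial variable, again called $r$, and put
\[ s=\sqrt A=1-\frac Br,\quad N=\frac1T,\quad W=\frac{\varpi T}{m},\quad \psi=(a,b)=\sqrt{8\pi m}\,(\alpha,\beta). \]
A prime denotes $s\,\partial_r$, the derivative with respect to the proper distance $\ell$ from the origin. Define $q$ and $J$, vanishing at the origin, by
\[ q'=n=(a^2+b^2)/N,\qquad J'=(W-1)a^2+(W+1)b^2 . \]
The normalization says that $q(\infty)=2m^2$. Equations \eqref{E2} and \eqref{E4} become
\begin{equation}\label{two}
2rs'=1-s^2-2Wn-\kappa q^2/r^2,\qquad r^2(NW)'=\kappa Nq ,
\end{equation}
and \eqref{E3} becomes
\[ D:=s^2+2rsN'/N-1+\kappa q^2/r^2-2(ab'-ba')/N=0 . \]
The Dirac equation gives $(ab'-ba')'=W'(a^2+b^2)+2s\,ab/r^2$. Differentiating $D$ and using this together with \eqref{two}, we find
\[ (rND)'=2s\,(r^2N'-NWq-J)' . \]
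For solutions regular at the origin, \eqref{E3} is therefore equivalent to $r^2N'=NWq+J$, a local form of the Smarr relation.

It follows that the EDM equations are the case $(c,\lambda,\eta)=(\ep,1,1)$ of the following system, in which $W=1+\eta w$ and $s=1-B/r$:
\begin{equation}\label{S}
\begin{aligned}
a'&=a/r-(1+W)b, \qquad\quad\ \, b'=wa-b/r,\\
q'&=n:=(a^2+\eta b^2)/N, \qquad J'=wa^2+(1+W)b^2,\\
B'&=\lambda Wn+\bigl[\lambda(\lambda-c\eta)q^2-B^2\bigr]/(2r^2),\\
r^2N'&=\lambda(NWq+\eta J),\\
r^2w'&=-cq-\lambda\bigl[(1+W)wq+WJ/N\bigr].
\end{aligned}
\end{equation}
We write $Z=(q,J,B,N,w)$ and indicate limits at infinity by a subscript. A solution is \emph{regular} if $\psi/r,s,N,w$ are continuous at $r=0$, with $s(0)=1$, $N(0)\ne0$ and $q(0)=J(0)=0$. Integration from the origin then gives $b=O(r^2)$ and $q,J,B=O(r^3)$. We will often use
\begin{equation}\label{ab}
(ab)'=wa^2-(1+W)b^2,\qquad J=ab+2\int_0^\ell(1+W)b^2\,d\ell ,
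\end{equation}
and the Riccati equation for $\xi=b/a$,
\begin{equation}\label{ric}
\xi'=w-2\xi/r+(1+W)\xi^2 .
\end{equation}
By a ground state of \eqref{S} we mean a real regular solution on $[0,\infty)$ such that $s,N,a,b>0$ for $r>0$, $\psi\in L^2$, and $Z_\infty$ is finite with $N_\infty>0$ and $w_\infty<0<1+W_\infty$.

For $\theta,\mu,L>0$, the system is invariant under the rescaling
\begin{gather}
(r,B)\to L(r,B),\quad (a,b)\to\sqrt{\theta\mu}\,(a,b/L),\quad N\to\theta N,\quad w\to w/L^2,\notag\\
q\to\mu Lq,\quad J\to\theta\mu J/L,\quad (c,\lambda,\eta)\to\bigl(c/(\mu L^2),\,\lambda/\mu,\,L^2\eta\bigr).\label{scal}
\end{gather}
Three invariants are
\begin{equation}\label{inv}
g=c\lambda q_\infty^2,\qquad h=c^2\eta q_\infty^2,\qquad \mathcal E=-w_\infty/(cq_\infty)^2 .
\end{equation}
For an EDM solution they take the values $g=4\ep m^4$, $h=\ep g$ and $\mathcal E=(m-\omega)/(mh)$.

A ground state with $c>0$ can be rescaled to the \emph{standard form} $c=q_\infty=N_\infty=1$, and then $(\lambda,\eta)=(g,h)$. For EDM solutions this measures lengths in units of $(2\ep m^3)^{-1}$. Conversely, a solution in standard form with $h=\ep g>0$ rescales to a normalized EDM solution. The \emph{series for the solution} is the Taylor series in $g$, at fixed $\ep$, of the standard form
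\begin{equation}\label{Phi}
\Phi=(\psi;\ \psi/r,\,w,\,N,\,1/N,\,s,\,1/s).
\end{equation}
The first entry is taken in $L^2(0,\infty)$ and the others in $C[0,\infty]$. Thus $\Phi$ encodes the spinors, the potential, the metric and its inverse.

\section{Construction of the Solutions}

A regular solution is determined by its data
\[ p=(c,\lambda,\eta,N(0),w(0),a'(0)). \]
Indeed, put $\chi=(a/r,N,w,b/r^2,q/r^3,J/r^3,B/r^3)$. Then \eqref{S} takes the form
\[ r\partial_r\chi_i=r^2F_i\quad(i\le3),\qquad r\partial_r\chi_i+3\chi_i=F_i^0(\chi_1,\chi_2,\chi_3)+r^2F_i\quad(i\ge4), \]
with $F_i^0$ and $F_i$ holomorphic in $r^2$, $\chi$ and the parameters. Integrate these equations and insert the first three into the others. This gives a contraction on a short interval. Hence $\chi$ depends holomorphically on $p\in\mathbb C^6$ on every interval $[0,r_*]$ on which the solution exists with $sN\neq0$. Note that $b/r^2\to w(0)a'(0)/3$ as $r\to0$.

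We next express decay at infinity by one scalar equation.

\begin{lemma}\label{match}
Let $K$ be a compact set of data of ground states with $w(0)>0$. Suppose that, for some $\delta>0$ and uniformly on $K$,
\[ |Z|\le1/\delta\ \text{ and }\ N,\,-w,\,1+W\ge\delta\quad\text{for } r\ge1/\delta, \]
and that $\|\psi\|_{L^2(r,\infty)}\to0$ uniformly as $r\to\infty$. Then there is a holomorphic function $f$ on a complex neighborhood $U$ of $K$, real for real $p$, with the following properties.
\begin{enumerate}
\item[(i)] Every real zero of $f$ is a ground state. Conversely, $f$ vanishes at every ground state for which $(p,Z,\psi)$ is sufficiently close, in $\mathbb R^6\times C[0,\infty]\times L^2$, to that of a point of $K$.
\item[(ii)] At zeros of $f$ the regular solution is global, and $Z_\infty$ is the restriction of a holomorphic function on $U$. The map $p\mapsto\Phi$ is holomorphic on every complex submanifold of $\{f=0\}$.
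\item[(iii)] If $f=\partial_cf=0$ at $p$, then $\partial_c\psi\to0$ as $r\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r$ the system reads
\[ \partial_rZ=r^{-2}G(Z,1/r)+Q(Z,1/r)[\psi,\psi],\qquad \partial_r\psi=M(Z,1/r)\psi , \]
with holomorphic coefficients. Prescribe $Z(r_*)=Z_*$ and $a(r_*)=a_*$, and let
\[ M_*=M(Z_*,0)=\begin{pmatrix}0&-(1+W_*)\\ w_*&0\end{pmatrix}. \]
For $Z_*$ near the values which occur on $K$, this matrix is hyperbolic, and its stable eigenvector has a nonzero first component. So the problem $\partial_r\psi-M_*\psi=j$, $a(r_*)=a_*$ has a unique solution in $H^1(r_*,\infty)$, and its norm is $O(|a_*|+\|j\|_{L^2})$.

Take $j=(M-M_*)\psi$ and integrate the equation for $Z$. This defines a map on the ball
\[ \|Z-Z_*\|_{C[r_*,\infty]}\le\sigma,\qquad \|\psi\|_{L^2(r_*,\infty)}\le\sigma . \]
The image has size $O(|a_*|+1/r_*+\sigma^2)$, and the Lipschitz constant is $O(\sigma+1/r_*)$. Choose $\sigma$ small, and then $1/r_*$ and $|a_*|$ small. The map is then a contraction. Its fixed point is a holomorphic function, with values in $C[r_*,\infty]\times H^1$, of $Z_*$, $a_*$ and the parameters.

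On $K$ the equations give $|\psi(r_*)|=O(\|\psi\|_{L^2(r_*,\infty)})$. Hence, for large $r_*$, all ground states from $K$ have small $a(r_*)$ and lie in the interior of the ball. For $p$ near $K$, take $Z_*$ and $a_*$ from the regular solution. Let $f(p)$ be the difference at $r_*$ between the $b$-components of the regular solution and of the fixed point.

This proves (ii) and the second part of (i). If $f=\partial_cf=0$, then the $c$-derivatives of both solutions solve the linearized system and agree at $r_*$, which proves (iii). Finally, consider a real zero of $f$. On $(0,r_*]$ the functions $s,N,a/r,b/r^2$ are positive by continuity, after shrinking $U$. On $[r_*,\infty)$ the product $ab$ is strictly decreasing by \eqref{ab} and tends to zero. So $a,b>0$ there as well.
\end{proof}

For $\lambda=\eta=0$ we have $s=1$ and $N$ is constant. If $N=1$, then $u=a/r$ solves the Choquard system
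\[ -\Delta u=2wu,\qquad -\Delta w=cu^2,\qquad b=-r\,\partial_ru/2 . \]
By Lieb \cite{Li}, it has a positive, decreasing, exponentially decaying radial solution with $c>0$ and $w_\infty<0<w(0)$. This is a ground state of \eqref{S}.

We recall the comparison argument behind its uniqueness and nondegeneracy \cite{Li,Le}. Let $u_1,u_2$ be positive solutions with the same $u(0),w(0)$ and with $0\le c_1<c_2$. Set $\Omega=r^2(u_1\partial_ru_2-u_2\partial_ru_1)$. Then
\[ \partial_r\Omega=2r^2(w_1-w_2)u_1u_2,\qquad \Delta(w_1-w_2)=c_2u_2^2-c_1u_1^2 . \]
The inequalities $w_1>w_2$, $\Omega>0$ and $u_2>u_1$ hold near the origin, and these equations propagate them to all $r$. Thus $\Omega=2(a_2b_1-a_1b_2)$ is positive and increasing, so the two solutions cannot both decay. The same argument for the linearized equations shows that $b\,\partial_ca-a\,\partial_cb$ is positive and increasing. By Lemma~\ref{match}(iii),
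\begin{equation}\label{nondeg}
\partial_cf\ne0\quad\text{at the Choquard solution.}
\end{equation}

\begin{proof}[Proof of (a)]
Apply Lemma~\ref{match} at the Choquard solution in standard form. By \eqref{nondeg}, $\{f=0\}$ is a complex manifold of dimension five there. Its slice $\lambda=\eta=0$ has dimension three and contains the orbit of the rescalings \eqref{scal}. These multiply $(N_\infty,q_\infty,c)$ by $(\theta,\mu L,\mu^{-1}L^{-2})$, which is a local diffeomorphism in $(\theta,\mu,L)$. Hence $(N_\infty,q_\infty,c,\lambda,\eta)$ are holomorphic coordinates on $\{f=0\}$.

Setting the first three coordinates equal to one, we obtain holomorphic functions $\Phi(g,h)$ and $E(g,h)=-w_\infty$ on a bidisc $|g|,|h|<g_0$. For real $(g,h)$ they describe ground states in standard form. Now put $h=\ep g$. If $E=\sum E_{ij}g^ih^j$, then \eqref{series} holds with $P_k(\ep)=\sum_{j=0}^kE_{k-j,j}\,\ep^j$.
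\end{proof}

\section{Boundedness of the Mass-Energy Spectrum}

From now on a dot denotes $d/d\tau$, where $d\tau=d\ell/r$, and we write $z=q/r$. In this section $C$ denotes absolute constants.

\begin{lemma}\label{bound}
Let $(c,\lambda,\eta)=(\ep,1,1)$. Consider a real regular solution on $[0,\infty)$ with $s,N,a>0$ and $b\ge0$ for $r>0$. Then $W>0$, $W(0)>1>\limsup_{r\to\infty}W$, $b>0$ for $r>0$, and $\ep q_\infty^2\le C$.
\end{lemma}

\begin{proof}
Since $b\ge0$, we have $W(0)\ge1$. Then $W>0$ by \eqref{two}, and $J\ge0$ by \eqref{ab}. The equation for $B$ gives $B\ge0$. So $0<s\le1$, and $\tau$ ranges over $\mathbb R$. With $\nu=\dot N/N$, the equations give
\begin{align}
&\nu\ge Wz,\qquad \dot W\le-(W^2-\kappa)z,\qquad \dot s=\tfrac12(1-s^2-\kappa z^2)-Wn,\label{b1}\\
&\dot\nu=-s\nu-\nu^2+2Wn-(a^2-b^2)/N+\kappa z^2,\label{b2}\\
&\tfrac{d}{d\tau}(a^2+b^2)=2(a^2-b^2)-4r\,ab .\label{b3}
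\end{align}
By \eqref{b3}, $\dot n\le2n$. Since $\dot q=rn$, we get $\ddot q\le3\dot q$. Integrating from the origin,
\begin{equation}\label{b4}
\dot q\le3q,\qquad\text{that is,}\qquad n\le3z .
\end{equation}
By \eqref{ab}, $-(ab)'\ge(1-W)(a^2+b^2)$. As $N$ is increasing, it follows that
\begin{equation}\label{tail}
1-W\ge\delta>0\ \text{ on }[\tau,\infty)\quad\Longrightarrow\quad q_\infty\le q(\tau)+\frac{ab}{\delta N}(\tau).
\end{equation}
Let $\tau_0$ be the point where $\ep qr=\Theta:=8\exp(3)$, and denote values there by $q_0,r_0,z_0$. Put $\tau_1=\tau_0+3$ and $W_1=\sqrt{1-\ep/2}\le1-\ep/4$.

\emph{Step 1.} Wherever $W\ge W_1$, \eqref{b1} gives $\dot W\le-\ep z/2<0$. On $[\tau_0,\tau_1]$ we have $\ep z/2\ge4/r_0^2$. Suppose that $W(\tau_0+2)\ge1$. Then $w\ge4/r_0^2$ on $[\tau_0,\tau_0+1]$, and by \eqref{ric} the function $Y=r_0\xi\ge0$ satisfies there
\[ \dot Y\ge4-2Y+2Y^2\ge3+Y^2 . \]
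So $Y$ blows up within time $\pi/(2\sqrt3)<1$, contrary to $a>0$. Hence $W(\tau_0+2)<1$. Using $\ep=\Theta/(z_0r_0^2)$, we obtain
\begin{equation}\label{gap}
1-W\ge\min\Bigl(\frac4{r_0^2},\frac\ep4\Bigr)\ge\frac{4}{(1+z_0)r_0^2}\qquad\text{on }[\tau_1,\infty).
\end{equation}
If $W(0)=1$, then $W<1$ for $r>0$, and \eqref{ab} makes $ab$ negative. Thus $W(0)>1$, and $W$ crosses the value $1$ exactly once. Before the crossing $b\exp\tau$ is strictly increasing. After it $ab$ is nonnegative and strictly decreasing. So $b>0$.

\emph{Step 2.} On $[\tau_1-1,\tau_1]$ the product $ab$ is decreasing. Integrating \eqref{b3} over this interval and using \eqref{b4},
\[ 4r_0\,(ab)(\tau_1)\le3\max_{[\tau_1-1,\tau_1]}(a^2+b^2)\le9N(\tau_1)\,q(\tau_1)/r_0 . \]
Now \eqref{tail} and \eqref{gap} give $q_\infty\le C(1+z_0)q(\tau_1)$, and $q(\tau_1)\le\exp(9)\,q_0$ by \eqref{b4}. Since $\ep q_0^2=\Theta z_0$, it suffices to bound $z_0$.

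\emph{Step 3.} Let $\kappa\ge1/2$. Integrating the equation for $s$ in \eqref{b1} over $[\tau_0-1,\tau_0]$ gives $\kappa\int z^2\,d\tau\le3$. On this interval $z\ge\exp(-3)z_0$ by \eqref{b4}. Hence $z_0\le C$.

Let $\kappa<1/2$. As long as $W\ge1/2$, \eqref{b1} and \eqref{b2} give
\[ \tfrac{d}{d\tau}(\nu+4s)\le2-\nu^2 . \]
At the origin $\nu+4s=4$. Therefore $\nu+4s\le6$, and so $z\le12$. If $W\ge1/2$ up to $\tau_0$, we are done. Otherwise let $\tau_2<\tau_0$ be the first point with $W=1/2$. There $\ep q^2\le12\Theta$ and $ab/N\le n/2\le18$. Beyond $\tau_2$ we have $W\le W_1\le7/8$. So \eqref{tail} gives $q_\infty\le q(\tau_2)+144$, which again proves the claim.
\end{proof}

\begin{proof}[Proof of (b)]
The first assertion is Lemma~\ref{bound}, because $g=\ep q_\infty^2$. For the second, let $[0,g_1)$ be the largest interval along which $g\mapsto\Phi(g,\ep g)$ continues analytically. The radius of convergence is at most $g_1$. So it suffices to show that $\Phi$ is a ground state for all $0<g<g_1$.

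Define $q$ and $J$ by integration, and put $B=r(1-s)$. By the identity theorem, $\Phi$ remains real, solves the integrated form of \eqref{S}, and satisfies $s(0)=s_\infty=q_\infty=N_\infty=1$. It is thus a regular solution. The functions $N$ and $s$ stay positive, since their reciprocals are part of $\Phi$. Whenever $W>0$, the limit $B_\infty$ is finite, because $B\ge0$ and $B'$ is bounded above by an integrable function.

Consider the set of $g\in(0,g_1)$ which give ground states. It contains all small $g$. It is open, since the inequalities $w(0)>0$, $w_\infty<0$ and $\inf W>0$ persist, and then $a,b>0$ as at the end of the proof of Lemma~\ref{match}. It is also closed. Indeed, a limit has $a,b,W\ge0$ and is nontrivial. A zero of $a$ at some $r>0$ would be a sign change, so $a>0$, and Lemma~\ref{bound} applies after rescaling. Thus the set is all of $(0,g_1)$, and $g_1\le C$.
\end{proof}

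Part (b) does not imply (c), since a single scalar function of the solution could be entire while $\Phi$ is not. To exclude this, we study the limit $\ep\to0$ at fixed $g$.

\section{The Limit of Critical Charge}

Let $\eta=0$ and $N(0)=w(0)=a'(0)=1$. Denote by $\mathcal S$ the set of $(c,\lambda)\in[0,\infty)^2$ for which the regular solution is a ground state. By Section~3, $\mathcal S$ meets the axis $\lambda=0$ in exactly one point $p_0$, the Choquard solution.

For $\eta=0$ we have $W=1$ and $B=\lambda q$. The metric is then of the type found by Majumdar and Papapetrou \cite{Ma,Pa}, with isotropic radius $x=rN$. Set
\[ y=\lambda z=1-s,\quad u=a/x,\quad v=N^2w,\quad X=2rb/a,\quad I=2\int_0^\ell b^2\,d\ell . \]
Then $x'=N$, so we may take $\tau=\log x$. Moreover $J=ab+2I$, and
\begin{gather}
\dot N=yN,\qquad \dot y=\lambda n-sy,\qquad u'=-2b/x,\qquad \frac{d^2r}{dx^2}=-\frac{\lambda u^2r^2}{x},\label{c1}\\
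\frac{dv}{dx}=-\frac{cNq+\lambda J}{r^2},\qquad \dot X=2r^2w-(1+y)X+X^2 .\label{c2}
\end{gather}
On $\mathcal S$ we therefore have $0\le y<1$, $N\ge1$, $r\le\ell\le x$, $u\le1$ and $w\le1$. Also $v$ is strictly decreasing, so $w$ changes sign exactly once. Furthermore,
\begin{equation}\label{X}
X>1\quad\text{wherever }w\le0 .
\end{equation}
For otherwise \eqref{c2} would keep $X\le1$ from then on, and $\dot a=(1-X)a\ge0$ would contradict $a\in L^2$.

The key to compactness is a virial identity. For $H=r(wa^2+2b^2)-2ab$, the Dirac equation gives $H'=sJ'+rw'a^2$. Inserting the equations for $w$ and $N$, and using $r^2z'=rn-sq$, we find
\[ (H+yJ-sNwq)'=2b^2-cNqz' . \]
Integration gives
\[ H+yJ-sNwq-I+\frac c2\Bigl(xz^2-\int_0^xz^2\,dx\Bigr)=0 . \]
Evaluate this where $z$ takes its global maximum. The last term is nonnegative there. Also $rn=sq$, so that $rwa^2=sNwq$. Hence
\begin{equation}\label{vir}
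(2y-1)\,I\le(2-y-X)\,ab\qquad\text{at the maximum of }z .
\end{equation}

\begin{lemma}\label{compact}
The set $\mathcal S$ is compact and satisfies the hypotheses of Lemma~\ref{match}.
\end{lemma}

\begin{proof}
\emph{Step 1: $\mathcal S$ is bounded.} By \eqref{ric}, $\xi'\le1+2\xi^2$. For $\ell\le1/2$ this gives $\sqrt2\,\xi\le\tan(\sqrt2\,\ell)$. Therefore $X<1$ and $u^2\ge\cos^2(\sqrt2\,\ell)\ge1/2$ on this interval, and $w>0$ there by \eqref{X}.

Since $n=u^2r^2N$, we get $q\ge r^3/6$, and so $-v'\ge cx^2/(6r)\ge c\ell/6$. As $v(0)=1$ and $v>0$ at $\ell=1/2$, it follows that $c<48$.

Next let $\lambda>4$ and $x_0=\lambda^{-1/2}$. From $d^2r/dx^2\ge-\lambda x$ we get $r(x_0)\ge5x_0/6$. Integrate the last equation in \eqref{c1} over $x_0\le x\le1/2$ and use $0<dr/dx\le1$. This gives $1\ge\frac{25}{72}\log(\sqrt\lambda/2)$, so $\lambda$ is bounded.

\emph{Step 2: limits.} Let $p$ be a point of the closure of $\mathcal S$. For ground states in $\mathcal S$, the radius $r$ is increasing, and
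\[ N'\le N/r,\qquad 0\le a\le x,\qquad b\ge0,\qquad b'\le a . \]
These inequalities bound $N,a,b$, and then $q,J,v$, on compact $\ell$-intervals. Hence the regular solution with data $p$, regarded as a function of $\ell$, exists for all $\ell$ and has $s,a,b\ge0$. A zero of $s$ or of $a$ at some $\ell>0$ would be a sign change, by \eqref{c1} and \eqref{S}. So $s,a>0$.

We claim that $w$ becomes negative. Otherwise $r^2w\to\infty$. This is clear if $c=\lambda=0$. In all other cases $cNq+\lambda J\ge\delta>0$ for $x\ge1$, so that $v\ge\delta\int_x^\infty r^{-2}dx$. The integral is then finite, and as $r$ increases, $x/r^2\to0$. As $r/x=1/N$ does not increase, the integral is at least $x/r^2$. So $r^2w=r^4v/x^2\ge\delta r^2/x\to\infty$. But if $r^2w\to\infty$, then $X$ blows up by \eqref{c2}, contrary to $a>0$. This proves the claim, and it also shows that $(c,\lambda)\neq(0,0)$.

\emph{Step 3: uniform estimates.} Fix $\ell_1\ge1$ with $w(\ell_1)<0$ for the data $p$. In this step $\delta$ and $C$ denote positive constants which are uniform for the points of $\mathcal S$ near $p$. For these points, on $[\ell_1,\infty)$,
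\begin{equation}\label{c3}
v\le-\delta,\qquad I\ge\delta,\qquad \int_\ell^\infty(|w|a^2+2b^2)\,d\ell=(ab)(\ell)\le C .
\end{equation}

We first show that $s\ge\delta$ everywhere. If the maximum of $z$ lies in $[0,\ell_1]$, this follows from Step 2 by continuity. Otherwise \eqref{X} and \eqref{vir} give $(2y-1)I\le s\,ab$ at the maximum. By \eqref{c3}, either $y\le3/4$ or $s\ge\delta$ there, as required.

Next, \eqref{c2} and the monotonicity of $r$ give, for $\ell\ge\ell_1$,
\[ -v\ge\delta+\delta\,\frac{x-x(\ell_1)}{r^2},\qquad\text{and hence}\qquad |w|=\frac{|v|r^2}{x^2}\ge\frac\delta x \]
with a smaller $\delta$. By \eqref{c3}, the integral $\int n\,d\tau=\int(a^2/x)\,d\ell$ over $[\ell_1,\infty)$ is bounded. The equation for $y$ in \eqref{c1}, together with $s\ge\delta$, now bounds $\int y\,d\tau$. Thus $N\le C$.

Consequently $w\le-\delta$ on $[\ell_1,\infty)$, and $\int_\ell^\infty(a^2+b^2)\,d\ell\le C(ab)(\ell)$. Since $ab$ is decreasing, this implies $(ab)(\ell)\le C/(\ell-\ell_1)$. Finally $r\ge\delta\ell$, so $q$, $J$ and $v$ are bounded and have limits.

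These bounds pass to the solution with data $p$. For this solution $b>0$, as in Step 1 of Lemma~\ref{bound}. So $p\in\mathcal S$. Covering $\mathcal S$ by finitely many neighborhoods makes the bounds uniform on $\mathcal S$.
\end{proof}

Let $f(c,\lambda,\eta)$ be the function of Lemma~\ref{match} for $K=\mathcal S$, with the three central values kept equal to one. Put $f_0=f(\cdot,\cdot,0)$, restricted to the component of its domain which contains $p_0$. In this component, the zeros of $f_0$ in the closed quadrant are exactly the points of $\mathcal S$. By \eqref{nondeg}, the zero set near $p_0$ is a single arc transversal to the axis $\lambda=0$.

By Puiseux's theorem, the real zero set of $f_0$ near any of its points is that point together with finitely many injective analytic arcs through it. The arcs meet only at that point, and each is the real part of a complex branch parametrized by a disc; see \cite{BT}. The compact set under consideration is therefore a finite graph. At each vertex in the open quadrant, the arcs join the edges in pairs.

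Start at $p_0$ and follow these arcs. The rule for passing a vertex is reversible, so no edge is used twice. The path must therefore reach the boundary of the quadrant again. It cannot do so on the axis $\lambda=0$, where the only point of $\mathcal S$ is $p_0$ and its only edge has been used. We have proved the following.

\begin{lemma}\label{path}
There is a path in $\mathcal S$, locally analytic after reparametrization, which starts at $p_0$, runs through the open quadrant, and ends on the axis $c=0$. Along it $df_0\neq0$ except at finitely many points. At its end, $g\to0$ and $\mathcal E\to+\infty$.
\end{lemma}

Here the statement about $df_0$ follows from \eqref{nondeg} and analyticity along the arcs. The last statement follows from \eqref{inv}, since $q_\infty>0>w_\infty$ at the endpoint.

\section{Divergence of the Series for the Binding Energy}

The path of Lemma~\ref{path} leaves $g=0$ and returns to $g=0$ with a different value of $\mathcal E$. We now turn this into a bound on $R(\ep)$, which we define also for $\ep=0$ as the radius of convergence of $\sum P_k(0)g^k$.

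\begin{proof}[Proof of (c)]
Let $R_0=1+\max_{\mathcal S}g$, and let $E_0$ be the maximum of $|E|$ on $|g|,|h|\le g_0/2$. A real zero of $f$ near $p_0$ rescales to a ground state in standard form near the Choquard solution. By Lemma~\ref{match}(i) and the proof of (a), it satisfies
\begin{equation}\label{EE}
\mathcal E=E(g,h).
\end{equation}
By analyticity, \eqref{EE} holds on the complex surface $\{f=0\}$ near $p_0$.

Shorten the path of Lemma~\ref{path} slightly at both ends. We can arrange that it starts in the region where \eqref{EE} holds, ends at a point with $0<g<g_0/2$ and $\mathcal E>E_0$, and has $df_0\neq0$ at both ends. Bypass each point where $df_0=0$ by a small half circle in the complex Puiseux parameter. The result is a compact path $\Gamma(t)$ in $\mathbb C^2$ on which
\[ f_0=0,\qquad df_0\ne0,\qquad c\lambda q_\infty\ne0,\qquad |g|<R_0 . \]
Put $f_\ep(c,\lambda)=f(c,\lambda,\ep\lambda/c)$. By \eqref{inv}, the substitution $\eta=\ep\lambda/c$ gives $h=\ep g$. For $0\le\ep\le\ep_0$, with $\ep_0$ small, the implicit function theorem solves
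\[ f_\ep\bigl(\Gamma(t)+\zeta\,\overline{\nabla f_0(\Gamma(t))}\bigr)=0 \]
for a small continuous function $\zeta(t)$. This gives a path $\Gamma_\ep$, close to $\Gamma$, in the smooth part of the complex curve $\{f_\ep=0\}$.

Suppose that $R(\ep)>R_0$, and let $F(g)=\sum P_k(\ep)g^k$. Then $\mathcal E-F(g)$ is holomorphic on this curve near $\Gamma_\ep$. By \eqref{EE} it vanishes identically near the initial point, and so it vanishes at the endpoint. But there
\[ |F(g)|=|E(g,\ep g)|\le E_0<|\mathcal E| , \]
a contradiction. Hence $R(\ep)\le R_0$ for $0\le\ep\le\ep_0$.

To reach the other charges, we use that $P_k$ has degree at most $k$. Let $K\subset[0,1]$ be compact with logarithmic capacity $\capa K>0$. Let $G_K$ be its Green's function with pole at infinity, and $\mu_K$ its equilibrium measure. Bernstein's lemma \cite[Section 5.5]{Ra} states that a polynomial $P$ of degree at most $k$ satisfies $|P|\le\exp(kG_K)\max_K|P|$ off $K$. If $0\notin K$, then
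\[ G_K(0)=\int\log|\ep|\,d\mu_K(\ep)-\log\capa K\le-\log\capa K . \]
Therefore
\begin{equation}\label{BW}
|P_k(0)|\le(\capa K)^{-k}\max_K|P_k| ,
\end{equation}
and this is trivial if $0\in K$.

Given $t>0$, the set $\{\ep\in(0,1]:R(\ep)>t\}$ is contained in the increasing union of the compact sets
\[ K_j=\{\ep\in[0,1]:\ |P_k(\ep)|\le j\,t^{-k}\ \text{for all }k\},\qquad j=1,2,\dots \]
By \eqref{BW}, $R_0\ge R(0)\ge t\,\capa K_j$. Capacity is continuous along increasing unions, and the Lebesgue measure of a subset of $\mathbb R$ is at most four times its capacity \cite[Chapter 5]{Ra}. So $\{R>t\}$ has capacity at most $R_0/t$ and measure at most $4R_0/t$. Letting $t\to\infty$ completes the proof.
\end{proof}

We end with the meaning of these results for the summability question raised in \cite{FSY3}. Beyond the radius of convergence the terms of a power series are unbounded. So the expansion does not converge there even conditionally, and any cancellations between different orders must be understood through a summation method. Mittag-Leffler's method \cite{Ha} sums a power series along any segment from the origin on which it continues analytically. With the proof of (b), it shows that for the Taylor coefficients $\Phi_k$ of $\Phi$,
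\[ \lim_{\delta\searrow0}\ \sum_{k=0}^\infty\frac{\Phi_k\,g^k}{\Gamma(1+\delta k)} \]
is an exact ground state for all $0<g<g_1$, that is, up to the first singularity on the positive axis. Here $\Gamma$ is Euler's function.

We have not proved that the curves of \cite{FSY3} wind infinitely often, and we make no claim about stability. Nor have we shown that the exceptional set in (c) is empty. For a given charge away from the critical one, such as $e=0$, we know that the series for the solution has finite radius, but not that the series for the binding energy alone does.

\end{document}
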